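\documentclass[aps,pra,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sL}{\mathsf L}

\begin{document}

\title{Heating bounds and runaway heating in the driven $O(N)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the $O(N)$ model at infinite $N$ can absorb energy from a modulated mass. A band-structure argument and finite-time numerics have suggested that interactions halt the absorption for every periodic drive. We prove that under an analytic drive of any amplitude and frequency, and for any UV cutoff, the energy density of every homogeneous initial state grows at most as $\ln^8t$, uniformly in the volume. If the drive has $s$ bounded derivatives, the growth is at most $t^{4/(s+1)}$ up to logarithms, and aperiodic drives attain this exponent. We also prove that saturation fails for some periodic drives. Periodic kicks heat the model as $t^4$, from the ground state for suitable kick strengths, and from an open set of states for an interval of kick strengths. Strict saturation under smooth periodic drives remains open.
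\end{abstract}

\maketitle

\section{Introduction}

Periodic driving is a standard way to engineer many-body Hamiltonians, and heating is its main limitation. Two questions arise for any driven system: i) does the energy density stay finite, and ii) how fast can it grow?

Ergodic lattice systems with bounded local Hilbert spaces are expected to reach infinite temperature \cite{DAlessio,Lazarides}, although the heating is exponentially slow at high frequency \cite{Abanin,Mori}. These bounds do not cover bosonic fields or resonant drives. A free boson at parametric resonance gains energy exponentially in time. A single classical quartic oscillator with smooth periodic coefficients has bounded energy \cite{DZ}, but the invariant curves that confine it are no longer barriers when there are several modes.

Chandran and Sondhi \cite{CS} proposed the $O(N)$ model at infinite $N$ as an interacting field theory that escapes indefinite heating. In their picture, resonant modes raise the self-consistent mass until all modes fit into one stability band of the Mathieu equation. They supported this with simulations over about a thousand periods and with a WKB construction. They concluded that the energy density saturates for any cutoff, any frequency and any periodic waveform. Later work has treated $1/N$ corrections numerically \cite{WK}, noisy drives \cite{Cai}, and driven ordered phases \cite{Natsheh,Diessel}. To our knowledge, the saturation at infinite $N$ has been neither proved nor disproved, and no bound valid at all times improves on the elementary $O(t^4)$ estimate recalled below.

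In this article, we show that the heating is controlled by the smoothness of the drive. For analytic drives, including the monochromatic drive of Ref.~\cite{CS}, we replace $t^4$ by $\ln^8t$. For periodic kicks we show that $t^4$ is attained, so the claim for arbitrary periodic waveforms is false. The results hold in any spatial dimension, in finite or infinite volume, and for both the paramagnet and the ferromagnet.

Sec.~\ref{Sec:Iso} describes the isotropic oscillator that governs the model at high energy. Sec.~\ref{Sec:Smooth} proves the upper bounds. Sec.~\ref{Sec:Kick} treats periodic kicks, and Sec.~\ref{Sec:Chirp} shows that the exponent for finitely smooth drives is optimal. We compare with related mathematical results in Sec.~\ref{Sec:Disc}.

\section{Isotropic model}
\label{Sec:Iso}

At infinite $N$, a homogeneous state is specified by mode functions $f_{\vec k}$ with $\mathrm{Im}[f_{\vec k}\dot f^*_{\vec k}]=1/2$, and by a magnetization $M$ that vanishes in the paramagnet. For bare mass $r_0+r(t)$, coupling $\lambda>0$ and cutoff $\Lambda$, the equations of motion are \cite{CS}
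\begin{gather}
\ddot f_{\vec k}+\big(|\vec k|^2+r_0+r(t)+\rho\big)f_{\vec k}=0,\nonumber\\
\rho=\lambda\int^\Lambda\frac{d^dk}{(2\pi)^d}|f_{\vec k}|^2+\lambda M^2, \label{Eq:Modes}
\end{gather}
and $M$ obeys the equation at $\vec k=0$. In finite volume the integral is a sum. Thermal occupations can be absorbed into the normalization of $f_{\vec k}$. All our results concern these equations.

Regard $q=\sqrt\lambda(f,M)$ as a vector in a real Hilbert space with $q^2=\rho$, and set $p=\dot q$ and $z=(q,p)$. Then
\begin{equation}
\ddot q=-\big(A+r(t)+q^2\big)q, \label{Eq:EOM}
\end{equation}
where $A$ is symmetric and $\|A\|\le\Lambda^2+|r_0|$. The energy density per component is $[h+\frac12q\cdot(A+r)q]/\lambda$, with
\begin{equation}
h=\tfrac12p^2+\tfrac14(q^2)^2 .
\end{equation}
For bounded $r$ the quadratic term is $O(\sqrt h)$, so we measure heating by $h$. Moreover $|\dot h|\le Ch^{3/4}$, so solutions are global and $h=O(t^4)$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

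At high energy the motion is close to that generated by $h$, which is a central force problem. It conserves the angular momentum $\sL$, the operator defined by $\sL v=p(q\cdot v)-q(p\cdot v)$. We write
\begin{equation}
\ell=L^2=q^2p^2-(q\cdot p)^2=-\tfrac12\mathrm{tr}\,\sL^2 .
\end{equation}
As $\sL^3=-\ell\sL$, the flow $z\mapsto e^{\theta\sL/L}z$ generated by $L$ is $2\pi$-periodic.

The radial motion obeys $\dot\rho^2=4w(\rho)$, where $w=2h\rho-\rho^3/2-\ell$. This cubic has roots $0\le\rho_-\le\rho_+$ and $\rho_0=-\rho_--\rho_+$. Define
\begin{equation}
\cN(h,\ell)=-\frac1{2\pi i}\oint\frac{\sqrt{-w}}{\rho}\,d\rho=2I+L. \label{Eq:N}
\end{equation}
The contour encloses $[0,\rho_+]$ but not $\rho_0$, and the square root is positive for $\rho>\rho_+$. The cut gives twice the radial action $I=\frac1{2\pi}\int_{\rho_-}^{\rho_+}\sqrt w\,d\rho/\rho$, and the pole at $\rho=0$ gives $L$. Regularized actions of this kind were used for the planar oscillator in Ref.~\cite{BLR}. We need three properties.
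\begin{enumerate}
\item The contour is never pinched for $h>0$. Hence $\cN$ is analytic near every physical $(h,\ell)$ with $h>0$, including radial orbits ($L=0$) and circular orbits ($I=0$). Also $\partial_h\cN=\frac1\pi\int_{\rho_-}^{\rho_+}d\rho/\sqrt w>0$.
\item The flows of $\cN$ and $L$ commute, conserve $h$ and $\sL$, and are $2\pi$-periodic. Indeed, they preserve the plane spanned by $q$ and $p$, where $I$ and $L$ are the usual actions. Periodicity of the flow of $\cN$ extends to radial and circular orbits by continuity.
\item The frequency ratio $\alpha=-2L\,\partial_\ell\cN$ is scale invariant. It is therefore an analytic function of $L/\cN\in[0,1]$, vanishing at $L=0$. For $L>0$ we have $1+\alpha=\frac L\pi\int_{\rho_-}^{\rho_+}d\rho/(\rho\sqrt w)>0$. By compactness, $\alpha\ge-1+2c_0$ for some $c_0>0$.
\end{enumerate}
For any number $a$ within $c_0$ of the range of $\alpha$, it follows that
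\begin{equation}
J_a\equiv\cN+aL\quad\text{obeys}\quad c_1h^{3/4}\le J_a\le C_1h^{3/4},
\end{equation}
with absolute constants $c_1,C_1$. We fix $h_*$ by $c_1h_*^{3/4}=C_1+1$. Then $h$ cannot rise from $1$ to $h_*$ unless every such $J_a$ rises by at least $1$.

\section{Smooth drives}
\label{Sec:Smooth}

\begin{theorem}\label{Th:Upper}
Consider any solution of Eq.~\eqref{Eq:EOM} and any $t\ge0$.

(a) If $r$ is bounded and analytic in a strip about the real axis, then
\[
h(t)\le C\big[h(0)+\ln^8(2+t)\big].
\]

(b) If $r$ and its first $s\ge1$ derivatives are bounded, then
\[
h(t)\le C\big[h(0)+(1+t)^{4/(s+1)}\ln^{12}(2+t)\big].
\]

The constant depends only on $\|A\|$ and on the stated regularity and bounds of $r$. It is independent of $\lambda$, $d$, the volume and the initial state.
\end{theorem}

The intuition is as follows. At $h\sim\Omega^4$ the field oscillates at frequency of order $\Omega$, so any fixed smooth drive eventually looks slow. However many modes there are, only two frequencies are fast, and their ratio is $\alpha$. When $\alpha$ is near a fraction $a$, the fast motion is nearly periodic and $J_a$ is an adiabatic invariant. To heat, the system must leave the neighborhood of $a$. On its way out, it meets a region where the invariant of the next fraction is conserved as well, and two invariants together freeze $\alpha$.

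We now make this quantitative. Let $\tilde r$ be real on the real axis and analytic for $|\mathrm{Im}\,t|<\sigma\le1$. Suppose that $\|A\|+|\tilde r|\le B$ in this strip and that $|r-\tilde r|\le\xi$ on the real axis. We will show that for every integer $Q$ with
\begin{equation}
C\le Q\le c\sqrt{\sigma\Omega}, \label{Eq:Q}
\end{equation}
the time needed to pass from $h=\Omega^4$ to $h=h_*\Omega^4$ obeys
\begin{equation}
\Delta t\ge\frac{c\,\Omega}{Q^4(\xi+e^{-cQ})}. \label{Eq:Cross}
\end{equation}
The constants in Eqs.~\eqref{Eq:Q} and \eqref{Eq:Cross}, and in their proof, depend only on $B$.

\paragraph{Rescaling---}
Replace $(q,p)$ by $(\Omega q,\Omega^2p)$, and set $\tau=\Omega t$ and $\epsilon=1/\Omega$. We may assume that $1\le h\le h_*$ during the whole passage. Let $U=\frac12q\cdot(A+\tilde r(t))q$, and adjoin the variable $\cE=h+\epsilon^2U$. On the space of points $x=(z,t,\cE)$, a function $F$ generates the Hamiltonian vector field
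\[
V_F=F_p\cdot\partial_q-F_q\cdot\partial_p+\epsilon(F_t\partial_\cE-F_\cE\partial_t).
\]
For $\xi=0$ the motion is generated by $h+\epsilon^2U-\cE$ on its zero level. On that level, the function
\begin{equation}
\cK=\cN(h,\ell)-\cN(\cE-\epsilon^2U,\ell)
\end{equation}
has the same differential up to the factor $\partial_h\cN\ge c$. Thus
\begin{equation}
dx/d\tau=V_\cK/\partial_h\cN+O(\epsilon^2\xi), \label{Eq:Ext}
\end{equation}
where the error has only $p$ and $\cE$ components.

\paragraph{Adiabatic invariants---}
Let $a=j/m$ be a reduced fraction with $1\le m\le Q$, and put $\delta=1/(mQ)$. We call the interval $|\alpha-a|\le2\delta$ the zone of $a$. By Eq.~\eqref{Eq:Q}, $\epsilon\le\epsilon/\sigma\le Q^{-2}\le\delta$.

\begin{lemma}\label{Lem}
Over any part of the passage during which $\alpha$ stays in the zone of $a$, $J_a$ changes by at most
\[
\Delta_J=C\epsilon^2\big[1+\Omega\Delta t\,(\xi+e^{-cQ})\big].
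\]
\end{lemma}

The proof uses averaging over a periodic flow \cite{Neishtadt,Lochak}, in the coordinate-free form of Ref.~\cite{Bambusi99}. We adapt the norms so that the estimates remain uniform for thin zones and at $L=0$.

\emph{Step 1: domains.} Write $J=J_a$. Its flow $\phi^\theta$ has period $\Theta=2\pi m$. Let $S$ be the set of real $x$ with $\cE=h\in[1,h_*]$ and with $\alpha$ in the zone. This set is invariant under $\phi^\theta$. Complexify $x$, extending the dot product bilinearly, and measure distances with
\[
\psi(x)=(z,\ t/\sigma,\ \cE/\delta,\ \sL/\delta),
\]
using the Hilbert--Schmidt norm for $\sL$. Let $\mathcal U$ be the set of $x$ with $|\psi(x)-\psi(x_0)|<u_0$ for some $x_0\in S$, where $u_0\le1/2$ is a small constant.

By property 1 and Gronwall's inequality, the flow of $\cN$ is defined on $\mathcal U$ for $0\le\theta\le2\pi$ and has bounded derivative. It is periodic there by analytic continuation. If $a\ne0$, then $|a|\ge Q\delta$, and property 3 gives $L\ge c|a|\ge cQ\delta$ on $S$. In that case $L$ is analytic on $\mathcal U$, and $a/L$ and $\sL/L$ are bounded. In both cases, $\Psi_\theta=\psi\circ\phi^\theta$ is analytic on $\mathcal U$ for all real $\theta$, with derivatives in $z$ and $\cE$ bounded by $C/\delta$.

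For $u\le u_0$, let $D_u$ be the set of $x\in\mathcal U$ such that $\sup_\theta|\Psi_\theta(x)-\Psi_\theta(x_0)|<u$ for some $x_0\in S$. It is invariant under $\phi^\theta$, and it contains a ball of radius $cu\delta$ in $(z,\cE)$ about each point of $S$. Define
\[
|F|_u=\sup_{D_u}|F|,\qquad\|F\|_u=\sup_\theta|V_F\Psi_\theta|_u .
\]
Both are unchanged by $F\mapsto F\circ\phi^\theta$.

The flow of $F$, started in $D_{u-\eta}$, stays in $D_u$ for complex times of modulus less than $\eta/\|F\|_u$. Cauchy's inequality in this time variable gives the first estimate below, also for vector-valued $G$:
\begin{align}
|V_FG|_{u-\eta}&\le\|F\|_u\,|G|_u/\eta,\label{Eq:C1}\\
\|V_FG\|_{u-\eta}&\le2\|F\|_u\,\|G\|_u/\eta,\label{Eq:C2}\\
\|G\circ\Phi^v\|_{u-3\eta}&\le2\|G\|_{u-\eta}.\label{Eq:C3}
\end{align}
Eq.~\eqref{Eq:C2} follows because the function $V_FG$ generates $[V_F,V_G]$. In Eq.~\eqref{Eq:C3}, $\Phi^v$ with $|v|\le1$ is the flow of a function $\chi$ with $\|\chi\|_u\le\eta$. To obtain it, use $V_{G\circ\Phi^v}\Psi_\theta=[V_G(\Psi_\theta\circ\Phi^{-v})]\circ\Phi^v$. Then apply Eq.~\eqref{Eq:C1} to $\Psi_\theta\circ\Phi^{-v}-\Psi_\theta$, which is bounded by $\eta$ on $D_{u-\eta}$.

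\emph{Step 2: initial sizes.} Split $\cK=J+Z_0+R_0$, with
\begin{align*}
Z_0&=-\cN(\cE,\ell)-aL,\\
R_0&=\cN(\cE,\ell)-\cN(\cE-\epsilon^2U,\ell).
\end{align*}
The function $Z_0$ is invariant under $\phi^\theta$. Its flow fixes $\cE$ and $\sL$, moves $t/\sigma$ at a rate $O(\epsilon/\sigma)$, and moves $z$ with velocity $-(2\partial_\ell\cN+a/L)\sL z$. The operator acting on $z$ has operator norm $|\alpha-a|$ on $S$. It is uniformly Lipschitz in $(\cE,\sL)$ because $a/L$ is bounded, so it is $O(\delta)$ on $\mathcal U$. The function $R_0$ and the $z$ and $\cE$ components of its vector field are $O(\epsilon^2)$, while the $t$ component is $O(\epsilon^3)$. Hence, on $D_{u_0}$,
\[
\|Z_0\|,\|R_0\|\le\mu\equiv C\delta,\qquad|R_0|\le C\epsilon^2,\qquad\|J\|\le C .
\]
The small parameter is $\mu\Theta=C/Q$.

\emph{Step 3: iteration.} Set $\eta=32\mu\Theta$. Suppose that on $D_u$ the Hamiltonian is $J+Z+R$, with $V_JZ=0$, $\|Z\|_u\le3\mu$ and $\|R\|_u\le\mu$. Let $\bar R$ be the average of $R\circ\phi^\theta$ over a period, and put
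\[
\chi=\frac1\Theta\int_0^\Theta\theta\,(R-\bar R)\circ\phi^\theta\,d\theta .
\]
Then $V_\chi J=-V_J\chi=\bar R-R$. Also $\|\chi\|_u\le\Theta\|R\|_u$ and $|\chi|_u\le\Theta|R|_u$. Composing with the time-one flow of $\chi$ gives the Hamiltonian $J+(Z+\bar R)+R'$, where
\[
R'=\int_0^1\Big(V_\chi\big[Z+vR+(1-v)\bar R\big]\Big)\circ\Phi^v\,dv .
\]
The function $G$ in square brackets has $\|G\|_u\le4\mu$. Eqs.~\eqref{Eq:C1}--\eqref{Eq:C3} and $V_\chi G=-V_G\chi$ give
\[
\|R'\|_{u-3\eta}\le\tfrac12\|R\|_u,\qquad|R'|_{u-3\eta}\le\tfrac12|R|_u .
\]
The corrections to $Z_0$ sum to at most $2\mu$, so the hypotheses persist. After $n=\lfloor u_0/6\eta\rfloor\ge cQ$ steps, the remainder obeys $|R_n|_{u_0/2}\le C\epsilon^22^{-n}$.

\emph{Step 4: the invariant.} Let $\Phi$ be the composite transformation and $\tilde J=J\circ\Phi^{-1}$. The steps displace $\Psi_\theta$ by at most $2\mu\Theta\le u_0/8$ in total, so $\Phi^{-1}$ maps $D_{u_0/4}$ into $D_{3u_0/8}$. Each step changes $J$ by at most $2|R|$. Therefore
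\begin{gather*}
|\tilde J-J|_{u_0/4}\le C\epsilon^2,\\
|V_\cK\tilde J|_{u_0/4}\le|V_JR_n|_{3u_0/8}\le C\epsilon^22^{-n}.
\end{gather*}
The actual trajectory differs from a point of $S$ only by $\cE-h=O(\epsilon^2)\ll\delta$. Along it, Cauchy's inequality bounds the gradient of $\tilde J$ in $(z,\cE)$ by $C+C\epsilon^2/\delta\le C$. Eq.~\eqref{Eq:Ext} now gives $|d\tilde J/d\tau|\le C\epsilon^2(2^{-n}+\xi)$, which proves Lemma~\ref{Lem}.

\paragraph{Confinement to one zone---}
Let $a=j/m$ and $a'=j'/m'$ be neighbors among the fractions with denominator at most $Q$. The standard properties of Farey fractions are $|a-a'|=1/(mm')\ge Q^{-2}$ and $m+m'>Q$. The mediant $(j+j')/(m+m')$ thus lies within $1/(mQ)$ of $a$ and within $1/(m'Q)$ of $a'$. The interval of radius $Q^{-2}$ about the mediant therefore lies in both zones.

While $\alpha$ is in this interval, Lemma~\ref{Lem} applies to both $J_a$ and $J_{a'}$. Solving for $L$ and $\cN$ and using property 3, we find that $\alpha$ changes by at most $CQ^2\Delta_J$.

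Choose $a$ such that $\alpha$ starts between the two mediants adjacent to $a$. Suppose that $\Delta_J<c_2Q^{-4}$ for a small constant $c_2$. Then $\alpha$ cannot travel a distance $Q^{-2}$ beyond either mediant, so it stays in the zone of $a$. It follows that $J_a$ changes by less than $1$ during the passage, which contradicts the choice of $h_*$.

Hence $\Delta_J\ge c_2Q^{-4}$. If $c$ in Eq.~\eqref{Eq:Q} is small, the first term $C\epsilon^2$ of $\Delta_J$ is at most half of this. The remaining term gives Eq.~\eqref{Eq:Cross}.

\paragraph{Proof of Theorem~\ref{Th:Upper}---}
Return to the original units and define $\Omega$ by $h(t)=h_*\Omega^4$. We may assume that $\Omega$ is large and that $\Omega^4\ge h(0)$, so Eq.~\eqref{Eq:Cross} bounds $t$ from below.

For (a), take $\tilde r=r$, $\xi=0$ and the largest allowed $Q$. Then $t\ge c\,\Omega^{-1}e^{c\sqrt\Omega}$, so $\Omega\le C\ln^2(2+t)$.

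For (b), convolve $r$ with $\sigma^{-1}K(t/\sigma)$, where the Fourier transform of $K$ is smooth, even, compactly supported and equal to $1$ near the origin. The result $\tilde r$ is bounded in the strip uniformly in $\sigma$. As the positive moments of $K$ vanish, Taylor's theorem gives $\xi\le C\sigma^s$. Take $Q=\lceil C\ln\Omega\rceil$ with $e^{-cQ}\le\Omega^{-s}$, and $\sigma=CQ^2/\Omega$. Then $t\ge c\,\Omega^{s+1}/\ln^{2s+4}\Omega$. The claim follows because $4(2s+4)/(s+1)\le12$.

\paragraph{Comments---}
First, the drive need not be weak, fast or periodic. Part (a) covers every finite sum of sinusoids. Second, for such drives the time needed to multiply a large $h$ by the fixed factor $h_*$ is at least $\exp(c\,h^{1/8})$. A finite-time simulation could mistake such slow growth for a plateau.

\section{Kicked drives}
\label{Sec:Kick}

We now take the periodic drive
\begin{equation}
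r(t)=\kappa\sum_{n\ge0}\delta(t-nT),\qquad\kappa>0,\label{Eq:Comb}
\end{equation}
in which each kick maps $p$ to $p-\kappa q$. Let $P=2\sqrt2\int_0^1dx/\sqrt{1-x^4}$.

\begin{theorem}\label{Th:Kick}
(a) For every $A$, every period $T$ and every initial state, there are uncountably many $\kappa$ for which $ct^4\le h(t)\le Ct^4$ at late times.

(b) There is an open interval of values of $\kappa T$ with the following property. For each value in it and all sufficiently small $\|A\|T^2$, a nonempty open set of initial states has
\[
h(t)\sim\tfrac14\big(Pt/T^2\big)^4\qquad(t\to\infty).
\]
\end{theorem}

Part (a) includes the ground state of the undriven model, at any cutoff and coupling. Part (b) shows that the heating does not require fine tuning.

The mechanism is an accelerator mode \cite{Chirikov}. The self-consistent mass $\rho$ oscillates with large amplitude. Each kick raises its frequency so that a whole number of extra oscillations fits into the next period, and the next kick arrives at the same favorable phase. We first show that the infinitely many modes do not spoil this timing.

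\paragraph{Nearly radial motion---}
Define
\begin{align*}
E&=h+\tfrac12q\cdot Aq+1+\|A\|^2,\\
G&=\tfrac12\ell-p\cdot Ap-(Aq)^2-\tfrac12q^2\,q\cdot Aq .
\end{align*}
Here $E\ge1+h/2$, and $G$ is one of the known integrals of the undriven model \cite{Woj,Giachetti}. From now on $\Omega$ is a dynamical variable:
\[
\Omega=(4E)^{1/4},\qquad X=q^2/\Omega^2,\qquad Y=q\cdot p/\Omega^3 .
\]
We always have $0\le X\le2$, $|Y|\le2$ and $|G-\ell/2|\le C\|A\|\Omega^4$. Direct differentiation with Eq.~\eqref{Eq:EOM} gives
\begin{equation}
\dot\Omega=-rY,\qquad\dot G=2r\,q\cdot Ap.\label{Eq:Rates}
\end{equation}

Suppose that
\begin{equation}
\|A\|\le\beta,\qquad\ell\le\beta\Omega^4,\label{Eq:Beta}
\end{equation}
for some fixed $\beta>0$, and that $\Omega$ is large. Eliminating $p^2$ in favor of $E$ gives
\begin{align*}
Y^2&=\tfrac12X(1-X^2)+O(\beta/\Omega^2),\\
(\dot X,\dot Y)&=\Omega\big(2Y,\tfrac12-\tfrac32X^2\big)+O\big((\beta+|r|)/\Omega\big).
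\end{align*}
So $(X,Y)$ lies within $O(\beta/\Omega^2)$ of the smooth oval $Y^2=\frac12X(1-X^2)$, $0\le X\le1$. This oval is an orbit of period $P$ of the system $X'=2Y$, $Y'=\frac12-\frac32X^2$. Let $\theta$ (mod $P$) be the time along this orbit, extended to its neighborhood by nearest-point projection. Then
\begin{equation}
\dot\theta=\Omega+O\big((\beta+|r|)/\Omega\big).\label{Eq:Theta}
\end{equation}

Between kicks, $\Omega$ and $G$ are constant. A kick leaves $\ell$ unchanged, lowers $q\cdot p$ by $\kappa q^2$, and gives
\begin{gather}
\Omega_+=\Omega(1+\zeta)^{1/4},\qquad\zeta=-\frac{4\kappa Y}\Omega+\frac{2\kappa^2X}{\Omega^2},\label{Eq:Kick}\\
\Delta G=2\kappa\,q\cdot Ap-\kappa^2q\cdot Aq .\nonumber
\end{gather}
If $Y\le-c$ just before the kick, then $|\Delta G|\le C\|A\|\Delta E$, with $C$ independent of $\kappa$. After any number of such kicks,
\begin{equation}
\ell\le\ell_{\rm initial}+C\|A\|\Omega^4.\label{Eq:Ell}
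\end{equation}
Thus Eq.~\eqref{Eq:Beta} persists, with a fixed $\beta$, for as long as the kicks are favorable.

\paragraph{Heating from any initial state---}
We prove (a) by nested intervals in $\kappa$, in the spirit of the anti-integrable limit \cite{Aubry}. Let $\kappa\in[\kappa_*,\kappa_*+\kappa_*^{2/3}]$ with $\kappa_*$ large. Below, $o(1)$ refers to $\kappa_*\to\infty$ and is uniform in $n$. Let $\Omega_n$ be the value of $\Omega$ after the kick at time $nT$.

The normalization of the mode functions ensures that $q(0)\ne0$. The kick at $t=0$ gives $Y<0$ and $\Omega_0=(2q(0)^2)^{1/4}\sqrt\kappa+o(1)$, while $\ell$ keeps its initial value. We apply Eq.~\eqref{Eq:Ell} from this moment on.

Let $\mathcal W$ be the arc of the oval with $Y<0$ and $\frac14\le X\le\frac12$. By Eq.~\eqref{Eq:Kick}, a kick with $\theta\in\mathcal W$ has
\begin{equation}
c\min(\kappa,\Omega)\le\Omega_+-\Omega\le2\kappa.\label{Eq:Gain}
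\end{equation}
From one end of $\mathcal W$ to the other, $X$ and $|Y|$ both increase by a factor greater than $5/4$, and hence so does $\zeta$. The logarithmic derivative of $(1+\zeta)^{1/4}-1$ with respect to $\ln\zeta$ lies in $[\frac14,1]$. So the gains at the two ends differ by a factor of at least $1+c$, even if $\kappa$ and $\Omega$ vary by factors $1+o(1)$.

Call a closed interval of $\kappa$ good at stage $n$ if kicks $1,\dots,n$ all occur with $\theta\in\mathcal W$, and if $\Omega_n$ varies over it by at least $5P/T$. The initial interval is good at stage $0$.

Given a good interval, shrink it until $\Omega_n$ varies by exactly $5P/T$. Just after kick $n$ we have $Y<0$, so a continuous lift of $\theta$ varies with $\kappa$ by less than $P$. By Eq.~\eqref{Eq:Theta}, $\theta$ advances by $T\Omega_n+o(1)$ before the next kick. Its value at that kick therefore varies by more than $3P$.

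It follows that there are two disjoint closed subintervals on which this phase stays in $\mathcal W$ and runs from one end to the other. On each, $\Omega_{n+1}$ varies by at least $c\sqrt{\kappa_*}-5P/T\ge5P/T$. Both are good at stage $n+1$.

The resulting binary tree of intervals contains uncountably many $\kappa$ for which Eq.~\eqref{Eq:Gain} holds at every kick after the first. For these, $\Omega_n$ grows linearly in $n$, which proves (a).

\paragraph{Stable heating---}
For (b), choose units with $T=1$. Just before a kick write $\Omega=nP+y$, where $n$ starts at a large integer $n_0$ and increases by one per kick.

Consider first the one-dimensional quartic oscillator ($A=0$, $\ell=0$, $E=h$), which moves exactly on the oval. One period defines a map $F_n$ of $(\theta,y)$ that depends smoothly on $1/n$. Its limit $F$ is the analytic area-preserving map
\begin{equation}
y_+=y-\kappa Y(\theta)-P,\qquad\theta_+=\theta+y_+ .
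\end{equation}
The oscillator preserves $dq\,dp=\Omega^2d\Omega\,d\theta$, so
\begin{equation}
\det DF_n=\frac{\Omega^2}{\Omega_+^2}=1+\frac{2\kappa Y}{nP}+O(n^{-2}).\label{Eq:Det}
\end{equation}
By Eqs.~\eqref{Eq:Theta} and \eqref{Eq:Kick}, one period of the full model differs from $F_n$ by $O(\beta/n)$. This error is not summable. We show that the contraction in Eq.~\eqref{Eq:Det} overcomes it when $\beta$ is small.

The map $F$ has a fixed point $(\theta_*,0)$ whenever $\kappa Y(\theta_*)=-P$. Near it, $x=\theta-\theta_*$ obeys
\[
x_{n+1}-2\cos\omega\,x_n+x_{n-1}=a_2x_n^2+a_3x_n^3+\dots,
\]
with $2\cos\omega=2-PY'/|Y|$ and $a_2=-\kappa Y''/2=3\kappa XY$. Along the arc $Y<0$, $0<X<1/\sqrt3$, the ratio $Y'/|Y|$ decreases from $\infty$ to $0$, $\kappa=P/|Y|$ is monotone, and $a_2\ne0$. So $\omega=2\pi/3$ at one value of $\kappa$.

Expand a small oscillation to third order in its amplitude. The shift of $2\cos\omega$ is the squared amplitude times the twist coefficient
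\[
\frac{3a_3}4+\frac{a_2^2}{2(1-\cos\omega)}+\frac{a_2^2}{4(\cos2\omega-\cos\omega)} .
\]
This diverges as $\omega\to2\pi/3$. There is therefore an open interval of $\kappa$ on which the fixed point is elliptic, has no resonance of order at most four, and has nonzero twist.

Moser's theorem \cite{SM} states that such a fixed point is surrounded by arbitrarily small analytic invariant curves, on which the map is analytically conjugate to a Diophantine rotation. Choose one such curve $\Gamma$, with $Y\le-c$ on and inside it. Near $\Gamma$ take area-preserving coordinates $(\varphi,v)$, with $v<0$ inside and $F(\varphi,0)=(\varphi+\omega_\Gamma,0)$. Area preservation gives $v\circ F=v+O(v^2)$. The full dynamics near $\Gamma$ is then
\begin{align*}
\varphi_+&=\varphi+\omega_\Gamma+O(|v|+1/n),\\
v_+&=v+g(\varphi)/n+O(\beta/n+v^2+n^{-2}),
\end{align*}
where $g$ is smooth and is determined by $F_n$ alone. To first order, $\oint g\,d\varphi/n$ is the change under $F_n$ of the area enclosed by $\Gamma$. By Eq.~\eqref{Eq:Det}, the mean $\bar g$ is negative.

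As $\omega_\Gamma$ is Diophantine, the equation $\chi(\varphi+\omega_\Gamma)-\chi(\varphi)=g-\bar g$ has a smooth solution. The variable $\hat v=v-\chi(\varphi)/n$ obeys
\begin{equation}
\hat v_+=\hat v+\bar g/n+O(\beta/n+\hat v^2+n^{-2}).
\end{equation}
For small $\beta$ and large $n_0$, it follows that $\hat v\le0$ implies $\hat v_+<0$ in a thin collar of $\Gamma$. Points deeper inside cannot reach $\hat v=0$ in one step, because $F$ preserves the interior of $\Gamma$ and the correction to $F$ is $O(1/n)$. So the region enclosed by $\hat v=0$ traps the motion.

All kicks in this region have $Y\le-c$. If $\|A\|$ and the initial value of $\ell/\Omega^4$ are small enough, Eq.~\eqref{Eq:Ell} maintains Eq.~\eqref{Eq:Beta} with the required $\beta$. By induction, $\Omega=nP+O(1)$ for all $n$.

The conditions on the initial state are open, and they can be met. The squeezing $(q,p)\mapsto(b_1q,\ p/b_1+b_2q)$ preserves $\ell$ and the normalization of the mode functions. Applied to any state, it can produce $q^2=X(\theta_*)(n_0P)^2$ and $q\cdot p=Y(\theta_*)(n_0P)^3$. Then $(\theta,y)\to(\theta_*,0)$ and $\ell/\Omega^4\to0$ as $n_0\to\infty$. This proves (b).

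\paragraph{Comments---}
First, the band argument of Ref.~\cite{CS} applies to Eq.~\eqref{Eq:Comb} as much as to a sinusoid, since Kronig--Penney bands also widen with their index. It fails because it treats $\rho$ as an upward shift of the mass with a weak modulation. In the solutions above, $\rho$ swings between nearly $0$ and $\Omega^2$ at a frequency proportional to $\Omega$.

Second, solutions for narrow smooth pulses converge to the kicked ones over any finite number of periods. The energy reached from the ground state by smooth periodic drives therefore has no upper bound in terms of $T$ and $\int_0^T|r|\,dt$.

\section{Chirped drives}
\label{Sec:Chirp}

\begin{theorem}\label{Th:Lower}
For every $A$ and every integer $s\ge1$, there are a drive as in Theorem~\ref{Th:Upper}(b) and an initial state with $h(t)\ge ct^{4/(s+1)}$ at late times. There are also a drive as in Theorem~\ref{Th:Upper}(a) and an initial state with $h(t)\ge c\ln^4t$ at late times.
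\end{theorem}

These drives are aperiodic. By Eq.~\eqref{Eq:Rates}, a drive proportional to $-Y$ always supplies energy. We construct a smoothed version of it whose amplitude decreases as its frequency rises.

\paragraph{Construction---}
Let $\varpi(t)=t^{1/(s+1)}$ in the first case and $\varpi(t)=\ln t$ in the second. Put $b=\dot\varpi$ and $\nu=\nu_0\varpi$, where $\nu_0$ is a large constant. We start at a large time $t_0$, and $o(1)$ refers to $t_0\to\infty$. By squeezing, prepare a state with $\Omega=\varpi(t_0)+o(1)$ and with $\ell$ independent of $t_0$.

Let $K\ge0$ have unit integral and a smooth Fourier transform supported in $[-1,1]$. For a continuous drive $r$ on $[t_0,\infty)$, let $Y$ be the resulting solution and define
\begin{equation}
(\mathcal Fr)(t)=-\int_{t_0}^\infty (b\nu Y)(t')\,K\big(\nu(t')(t-t')\big)\,dt'.\label{Eq:Filter}
\end{equation}
The integral $\int_{t_0}^\infty\nu(t')[1+\nu(t')|t-t'|]^{-2}dt'$ is bounded uniformly in real $t$. In the first case $b\nu^s$ is bounded, so $\mathcal Fr$ and its first $s$ derivatives are bounded on the real line. In the second case $be^{\nu/\nu_0}=1$ and $|K(x+iy)|\le Ce^{|y|}(1+|x|)^{-2}$, so $\mathcal Fr$ is bounded and analytic for $|\mathrm{Im}\,t|<1/\nu_0$. These bounds are uniform in $r$.

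For $t\ge t_0$, the region $|t-t'|>1$ contributes $o(b(t))$ to Eq.~\eqref{Eq:Filter}, because $b(t')\le b(t)(1+|t-t'|)$ and $K(x)\le C|x|^{-3}$. In the remaining region, $b$ and $\nu$ are constant up to factors $1+o(1)$. Hence $|\mathcal Fr|\le3b$.

So $\mathcal F$ maps the closed convex set $\{|r|\le3b\}$ into an equicontinuous subset of itself. It is continuous for locally uniform convergence, since solutions depend continuously on $r$ and the tails of the integral are uniformly small. The Schauder--Tychonoff theorem gives a fixed point $r=\mathcal Fr$, which is our drive.

\paragraph{Growth---}
Eq.~\eqref{Eq:Rates} gives $|\dot\Omega|\le6b$, and hence $\Omega\le7\varpi$. It then gives $|\dot G|\le Cb\varpi^3$, and hence $\ell\le C\varpi^4$. Also $|\dot Y|\le C\varpi$, with $C$ independent of $\nu_0$. The kernel in Eq.~\eqref{Eq:Filter} has width $1/(\nu_0\varpi)$, so for $t\ge t_0+1$,
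\[
\dot\Omega=-rY=b\,\big[Y^2+O(1/\nu_0)+o(1)\big].
\]

Let $4\bar c\in(0,1)$ be the mean of $Y^2$ over the oval. As long as $\Omega\ge\bar c\varpi$, Eq.~\eqref{Eq:Beta} holds with a fixed $\beta$. By Eq.~\eqref{Eq:Theta}, $Y^2$ then averages to $4\bar c+o(1)$ over each unit time interval.

Take $\nu_0$ large, and then $t_0$ large. In each unit interval after the first, $\Omega$ gains at least $2\bar c$ times as much as $\varpi$. Thus $\Omega\ge2\bar c\varpi-O(1)$, and the condition $\Omega\ge\bar c\varpi$ never fails. Shifting the origin of time proves Theorem~\ref{Th:Lower}.

\section{Discussion}
\label{Sec:Disc}

Interactions protect the $O(N)$ model at infinite $N$ by raising its internal frequency until the drive has little weight there. How well this works depends on the high-frequency tail of the drive. The worst-case growth exponent of the energy is exactly $4/(s+1)$ for $s$ bounded derivatives. For analytic drives the worst case lies between $\ln^4t$ and $\ln^8t$. The harmonics of a periodic train of kicks do not decay, and the protection can then fail altogether.

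The closest antecedents of Theorem~\ref{Th:Upper} are Nekhoroshev estimates at high energy. Giorgilli and Zehnder \cite{GZ}, Bounemoura \cite{Bounemoura} and Bambusi \cite{Bambusi24} treat time-dependent potentials on a torus. They work with finitely many degrees of freedom and convex or steep Hamiltonians, and their estimates depend on the dimension. Bambusi and Fus\`e \cite{BF} treat static perturbations of central motion in three dimensions, away from radial and circular orbits. Bambusi and Langella \cite{BL} prove subpolynomial growth for the driven planar quantum oscillator. None of these covers Eq.~\eqref{Eq:Modes}, which has a continuum of modes and can approach both kinds of singular orbit. Our argument handles both features, and the overlap of neighboring zones removes any need for convexity or steepness.

Theorem~\ref{Th:Kick}(b) is related to Pustyl'nikov's open sets of accelerated orbits for a charged particle \cite{Pust}. The additional ingredients here are the integral $G$, which controls the other modes, and the use of area contraction to absorb their non-summable effect on the phase.

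Two questions remain. We have neither proved nor disproved that the energy saturates, or that the state synchronizes, under a smooth periodic drive such as the sinusoid of Ref.~\cite{CS}. Theorems~\ref{Th:Kick} and \ref{Th:Lower} show that a proof of saturation must use both regularity and periodicity, since neither suffices alone. Also, our results are for infinite $N$. At finite $N$, simulations that include scattering suggest growth close to $t^{1/2}$ under a sinusoidal drive \cite{WK}. Theorem~\ref{Th:Upper} shows that any such asymptotic power law must come from effects beyond the homogeneous infinite $N$ equations.

\end{document}
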